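\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bB{\mathbb{B}}
\newcommand\bL{\mathbb{L}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\osc{\operatorname{osc}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title[SPDEs with VMO noise coefficients]
{Divergence form SPDEs with VMO coefficients in both the deterministic and the stochastic part}
\author{Claude}
\date{Autonomous unpublished manuscript}


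\begin{abstract}
We prove $W^1_p$-solvability, $p\geq2$, of divergence form SPDEs in the whole space when all leading coefficients, including those of the gradient noise, have mean oscillation in $x$ at most $\beta_0/p$ on small cylinders. The order $1/p$ is optimal. We also obtain solvability in $L_r(\Omega,L_q(W^1_p))$.
\end{abstract}

\maketitle

\section{Introduction}

In the $L_p$-theory of deterministic parabolic equations, the leading coefficients may be measurable in time and have small mean oscillation in space \cite{Kr07}. For SPDEs only half of this has been available. Extending results of Kim \cite{Ki}, Krylov \cite[Theorem 2.2]{Kr08} allowed the leading coefficients $a$ of the deterministic part to be in VMO. The coefficients $\sigma$ of the gradient noise still had to be uniformly continuous in $x$, or close to it in the supremum norm. Moreover, where $\sigma\ne0$, the oscillation of $a$ had to be small on cylinders bent along arbitrary continuous curves. Both conditions come from the proof, which freezes $\sigma$ and removes it by a random shift of $x$.

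The later results known to us either keep the continuity of $\sigma$ or restrict the exponents. Portal and Veraar \cite{PV} obtained $L_q(L_p)$-estimates for nondivergence equations with VMO coefficients and no gradient noise. They include gradient noise for continuous coefficients if $p=q$, and for coefficients independent of $x$ if $p\neq q$. Agresti and Veraar \cite{AV} treated $p\ne q$ for H\"older continuous $a$ and $\sigma$. They remark that the deterministic approach to VMO coefficients in mixed norms does not seem to be available for SPDEs. Agresti \cite[Theorem A.1]{Ag} allows measurable coefficients for $p$ and $q$ close to $2$.

In this article the same deterministic condition is imposed on $a$ and on $\sigma$, on ordinary cylinders only. We show that an oscillation of order $1/p$ is enough for $W^1_p$-solvability, and that this order cannot be improved even when $a$ is the unit matrix. We also cover all pairs $(p,q)$ considered in \cite{AV}, with arbitrarily high moments. Unlike \cite{AV}, we deal only with scalar equations, one spatial derivative, and no weights in time. For deterministic elliptic equations the optimal threshold $1/p$ is known: see Balci, Byun, Diening, and Lee \cite{BBDL}, the references there, and the example of Meyers \cite{Me}.

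We do not shift $x$. Instead we apply It\^o's formula to
$$
\int_0^S\|DT_su_t\|^q_{L_p}\,ds,
$$
where $T_s$ is the heat semigroup. For coefficients independent of $x$, this functional dissipates at least a multiple of $\|Du_t\|^q_{L_p}$, up to a lower order term. In general the errors are square functions of commutators, and we control them by Carleson measure estimates.

Several ingredients are borrowed. Differentiating a convex function along the heat flow is a familiar device of Littlewood--Paley theory \cite{St} and of the Bellman function method \cite{PeV}. Commutators entered the VMO theory in \cite{CFL}. Lemma \ref{carleson} is a dyadic form of the tent space duality of \cite{CMS}. The formulation of the problem and the routine reductions in Section \ref{secproof} follow \cite{Kr08}.

Let $(\Omega,\cF,P)$ be a complete probability space with a complete filtration $\{\cF_t\}$. Let $w^1_t,w^2_t,\dots$ be independent Wiener processes relative to this filtration, and let $\tau$ be a stopping time. For $t\le\tau$ and $x\in\bR^d$ we study the equation
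\begin{equation}\label{eq}
du_t=(L_tu_t-\lambda u_t+D_if^i_t+f^0_t)\,dt+(\Lambda^k_tu_t+g^k_t)\,dw^k_t ,
\end{equation}
where repeated indices are summed and
$$
L_tu=D_j(a^{ij}_tD_iu+a^j_tu)+b^i_tD_iu+c_tu,\qquad
\Lambda^k_tu=\sigma^{ik}_tD_iu+\nu^k_tu .
$$

\section{Main results}

We write $\|\cdot\|_p$ for the norm in $L_p=L_p(\bR^d)$, also for functions with values in a Euclidean space or in $\ell_2$. A triple $p,q,r\in[2,\infty)$ is called \emph{admissible} if $q>2$ or $p=q=2$. These are the pairs $(p,q)$ for which maximal regularity of the stochastic heat equation is available \cite{NVW}. Let $\bL_{p,q,r}(\tau)$ be the space of predictable $L_p$-valued processes with finite norm
$$
\|h\|=\Big(E\Big(\int_0^\tau\|h_t\|_p^q\,dt\Big)^{r/q}\Big)^{1/r}.
$$
A norm without a subscript always means this one.

The space $\cW^1_{p,q,r}(\tau)$ consists of the $u$ with the following properties: $u_{t\wedge\tau}$ is a continuous adapted $L_p$-valued process; $u_0\in L_r(\Omega,L_p)$; $u,Du\in\bL_{p,q,r}(\tau)$; and
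$$
du_t=(D_if^i_t+f^0_t)\,dt+g^k_t\,dw^k_t,\qquad t\le\tau,
$$
in the sense of distributions, for some $f^j,g\in\bL_{p,q,r}(\tau)$. We omit $\tau$ if $\tau=\infty$, and write $\bL_p$, $\cW^1_p$ if $p=q=r$. By \cite[Theorem 3.1]{Kr08}, the space $\cW^1_p(\tau)$ is the one used in that paper.

\begin{assumption}\label{a1}
The coefficients are jointly predictable in $(\omega,t)$ and Borel in $x$. There are constants $\delta\in(0,1]$ and $K$ such that
$$
|a^{ij}|\le\delta^{-1},\qquad |a^i|+|b^i|+|c|+|\nu|_{\ell_2}\le K,
$$
\begin{equation}\label{par}
a^{ij}\xi^i\xi^j-\tfrac12|\sigma^{i\cdot}\xi^i|^2_{\ell_2}\geq\delta|\xi|^2,\qquad\xi\in\bR^d .
\end{equation}
\end{assumption}

Denote by $h_{t(B)}$ the average of $h_t$ over a set $B$. For a ball $B$ of radius $\rho$ and $Q=(t_0,t_0+\rho^2)\times B$, $t_0\geq0$, put
$$
\osc_2(h,Q)=\Big(\frac1{|Q|}\int_Q|h_t(x)-h_{t(B)}|^2\,dxdt\Big)^{1/2}.
$$
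The next assumption contains a parameter $\beta\in(0,1]$.

\begin{assumption}\label{a2}
There is an $\varepsilon>0$ such that, for all $\omega$, $i$, $j$, and all $Q$ with $\rho\le\varepsilon$,
$$
\osc_2(a^{ij},Q)\le\beta,\qquad\osc_2(\sigma^{i\cdot},Q)\le\beta .
$$
\end{assumption}

Initial data are taken from $L_r(\Omega,\cF_0,B^{1-2/q}_{p,q})$. For $p=q$ the Besov space here is $W^{1-2/p}_p$. By the heat semigroup characterization of Besov spaces, $v_t:=e^{-t}T_tu_0$, where $T_t=e^{t\Delta}$, belongs to $\cW^1_{p,q,r}$. We collect the free terms in
$$
F=(f^1,\dots,f^d,\lambda^{-1/2}f^0,g).
$$

\begin{theorem}\label{t1}
There are constants $\beta_0\in(0,1]$ and $N$, depending only on $d$ and $\delta$, with the following property. Let $p\in[2,\infty)$, and let Assumptions \ref{a1} and \ref{a2} hold with
$$
\beta=\beta_0/p .
$$
Let $f^j,g\in\bL_p(\tau)$ and $u_0\in L_p(\Omega,\cF_0,W^{1-2/p}_p)$.

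(i) For any $\lambda\geq0$ and $T<\infty$, equation \eqref{eq} has a unique solution in $\cW^1_p(\tau\wedge T)$ with initial value $u_0$.

(ii) If $\lambda\geq\lambda_0:=N(\varepsilon^{-2}+p^2(1+K^2))$, there is a unique solution in $\cW^1_p(\tau)$, and
\begin{equation}\label{main}
\lambda^{1/2}\|u\|+\|Du\|\le N_0\big(\|F\|+\lambda^{1/2}\|v\|+\|Dv\|\big)
\end{equation}
with $N_0=Np$.
\end{theorem}

\begin{theorem}\label{t2}
For every admissible triple there are constants $\beta>0$, $N_0$, and $N$, depending only on $d,\delta,p,q,r$, with the following property. Let Assumptions \ref{a1} and \ref{a2} hold with this $\beta$. Let $f^j,g\in\bL_{p,q,r}(\tau)$ and $u_0\in L_r(\Omega,\cF_0,B^{1-2/q}_{p,q})$. Then assertions (i) and (ii) hold in the spaces $\cW^1_{p,q,r}$, with this $N_0$ and with $\lambda_0=N(\varepsilon^{-2}+1+K^2)$.
\end{theorem}

\begin{remark}
We have $\osc_2^2(a^{ij},Q)\le2\delta^{-1}\osc(a^{ij},Q)$, where $\osc$ is the $L_1$-oscillation used in \cite{Kr08}. Hence Assumptions 2.2 and 2.3 of \cite{Kr08}, with sufficiently small constants, imply our Assumption \ref{a2}. The supremum over curves, the two-point parabolicity condition, and the smallness of $|\sigma(x)-\sigma(y)|$ required there are all dropped. If $a$ and $\sigma$ are in VMO in $x$, uniformly in $(\omega,t)$, our theorems apply for all admissible exponents. An example is $a^{ij}=\delta^{ij}$, $\sigma^{11}=\sin\log\log(e+1/|x|)$, with the other $\sigma^{ik}$ equal to zero.
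\end{remark}

\begin{remark}
For $d\geq2$ the order of $N_0=Np$ is optimal already for the heat equation. Indeed, testing \eqref{main} with $u_t(x)=\eta(t)\psi(nx)$ and letting $n\to\infty$ shows that $N_0$ dominates the $L_p$-norm of $D\Delta^{-1}\mathrm{div}$, which is of order $p$.
\end{remark}

Since $\sigma$ enters \eqref{par} quadratically, one might expect that an oscillation of order $p^{-1/2}$ is allowed for it. This is not so.

\begin{theorem}\label{t3}
Let $\lambda>0$, and let $\sigma\in(0,\sqrt2)$ be a constant. There is a $u_0\in C_0^\infty(\bR^d)$ for which the equation
\begin{equation}\label{ex}
du_t=(\Delta u_t-\lambda u_t)\,dt+\sigma\,\mathrm{sign}(x^1)D_1u_t\,dw^1_t
\end{equation}
has no solution in $\cW^1_p$ in either of the following cases:

(i) $p\geq5$ and $\sigma\geq5/p$;

(ii) $p>2$ and $\sigma$ is sufficiently close to $\sqrt2$, depending on $p$.
\end{theorem}

For $\sigma=5/p\le1$, equation \eqref{ex} satisfies our assumptions with $\delta=1/2$ and $\beta=5/p$. So the threshold in Theorem \ref{t1} is optimal up to the value of $\beta_0$, which we do not determine. Theorem \ref{t3} also shows that the deterministic theory of coefficients merely measurable in one space variable \cite{DK} does not extend to $\sigma$.

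Sections \ref{secheat} and \ref{secito} contain the analytic and the stochastic tools. The a priori estimates are derived in Sections \ref{secp} and \ref{secmixed}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{secproof}, and Theorem \ref{t3} in Section \ref{secex}.

\section{Auxiliary results on the heat semigroup}\label{secheat}

In this section $N=N(d)$ unless stated otherwise, and $M$ is the Hardy--Littlewood maximal operator in $x$. Let $\rho_0$ be the largest integer power of $2$ with $2\sqrt d\,\rho_0\le\varepsilon$, and put $S=4\rho_0^2$.

Let $\bB$ be the family of dyadic cubes $B\subset\bR^d$ with side $\rho=\rho(B)\le\rho_0$. The boxes
$$
\hat B=[\rho^2,4\rho^2)\times B
$$
partition the set of all $(s,x)\in(0,S)\times\bR^d$. Let $\bQ$ be the dyadic family of the sets $Q=I\times B$ in the variables $(t,x)$, where $B\in\bB$ and $I=[k\rho^2,(k+1)\rho^2)$, $k=0,1,\dots$.

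If $x_B$ is the center of $B$, let $\zeta_B(x)$ be the probability density proportional to $e^{-|x-x_B|/\rho}$, and set $\av{h}_B=\int\zeta_Bh\,dx$. Then
\begin{equation}\label{zeta}
1_B\le N|B|\zeta_B,\qquad\sum_{\rho(B)=\rho}|B|\zeta_B\le N,\qquad|D\zeta_B|\le\zeta_B/\rho .
\end{equation}
For $\rho^2\le s\le4\rho^2$, the Gaussian form of the kernel gives
\begin{equation}\label{max}
\sup_B|T_sh|\le N\av{|h|}_B\le N\inf_BMh,\qquad
\av{|T_sh|^2}_B\le N\inf_B(Mh)^2 .
\end{equation}
The second estimate follows from $|T_sh(y)|\le N(1+|x-y|/\rho)^{d+1}Mh(x)$.

\begin{lemma}\label{carleson}
Let $c_Q,\mu_Q\geq0$ be indexed by $\bB$, by $\bQ$, or by the dyadic subcubes of one cube. Then
$$
\sum_Qc_Q\mu_Q\le\int\big(\sup_{Q\ni z}c_Q\big)\,\mu^\#(z)\,dz,\qquad
\mu^\#(z):=\sup_{Q\ni z}\frac1{|Q|}\sum_{Q'\subset Q}\mu_{Q'} .
$$
\end{lemma}

\begin{proof}
For $\gamma>0$, the maximal $Q$ with $c_Q>\gamma$ are disjoint, and their union is the set $G=\{z:\sup_{Q\ni z}c_Q>\gamma\}$. Hence $\sum_{c_Q>\gamma}\mu_Q\le\int_G\mu^\#dz$. Now integrate in $\gamma$.
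\end{proof}

Introduce
$$
\kappa_B(h)=\rho(B)\sup_{\hat B}|DT_sh|,\qquad
\Theta_s(b,h)=DT_s(bh)-(T_sb)\,DT_sh .
$$
Neither $\kappa_B(b)$ nor $\Theta_s(b,h)$ changes when a constant is added to $b$.

\begin{lemma}\label{local}
For $B\in\bB$ we have
\begin{equation}\label{sq}
\sum_{B'\subset B}|B'|\kappa_{B'}^2(h)\le N|B|\av{|h|^2}_B .
\end{equation}
If $p\geq8$ and $n=2p/(p-4)$, then, with $N$ independent of $p$,
\begin{equation}\label{comm}
\sum_{B'\subset B}|B'|\rho^2(B')\sup_{\hat B'}|\Theta_s(b,h)|^2
\le N|B|\av{|b-b_{(B)}|^n}_B^{2/n}\av{|h|^{p/2}}_B^{4/p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho'=\rho(B')$. Since $DT_sh=T_{s-s'}DT_{s'}h$,
$$
\kappa^2_{B'}(h)\le N\int_{\rho'^2/8}^{\rho'^2/2}\av{|DT_{s'}h|^2}_{B'}\,ds' .
$$
By \eqref{zeta} and Plancherel's theorem, $\sum_{B'}|B'|\kappa_{B'}^2(h)\le N\|h\|_2^2$. We apply this to $h1_{3B}$. For the remaining part of $h$, the kernel bound gives
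$$
\kappa_{B'}(h-h1_{3B})\le N(\rho'/\rho)\av{|h|}_B .
$$
As $\sum_{B'\subset B}|B'|(\rho'/\rho)^2\le N|B|$, we get \eqref{sq}.

In \eqref{comm} we may assume that $b_{(B)}=0$. On $\hat B'$ we have
$$
\rho'|\Theta_s(b,h)|\le\kappa_{B'}(bh)+N\av{|b|}_{B'}\kappa_{B'}(h).
$$
The first term is handled by \eqref{sq} and H\"older's inequality, because $2/n+4/p=1$. By Lemma \ref{carleson} and \eqref{sq}, the second term contributes at most
$$
N\int_B(M_Bb)^2M_B(|h|^2)\,dx,\qquad M_Bh(x):=\sup_{x\in B'\subset B}\av{|h|}_{B'} .
$$
Outside $3B$ we have $\zeta_{B'}\le N\zeta_B$, so that $M_Bh\le NM(h1_{3B})+N\av{|h|}_B$. It remains to use H\"older's inequality and the maximal theorem in $L_n$ and $L_{p/4}$. Both exponents are at least $2$, so the constants are uniform.
\end{proof}

For a function $H_s(x)$ on $(0,S)\times\bR^d$ we write $\|H\|_p=\|(\int_0^S|H_s|^2ds)^{1/2}\|_p$.

\begin{lemma}\label{slice}
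(i) For $p\geq2$, with $N=N(d,p)$,
$$
\|DT_sh\|_p\le N\|h\|_p,\qquad\big\|\,|T_sh|\,|DT_sb|\,\big\|_p\le N\|h\|_p\sup|b| ,
$$
where the left-hand sides are norms of functions of $(s,x)$.

(ii) For $p\geq4$, with $N=N(d)$,
$$
\int_0^S\!\!\int|T_sh|^{p-2}|DT_sF|^2\,dxds\le N\|h\|_p^{p-2}\|F\|_p^2 .
$$
\end{lemma}

\begin{proof}
The first estimate in (i) is the Littlewood--Paley inequality. For the second, take $\chi(x)\geq0$. By \eqref{max}, \eqref{sq}, and Lemma \ref{carleson},
\begin{align*}
\int_0^S\!\!\int\chi|T_sh|^2|DT_sb|^2\,dxds
&\le N\sum_B\av{\chi}_B\av{|h|}^2_B|B|\kappa_B^2(b)\\
&\le N\sup|b|^2\int(Mh)^2M\chi\,dx .
\end{align*}
Then use duality in $L_{p/2}$.

In (ii), Jensen's inequality and \eqref{max} give $|T_sh|^{p/2}\le N\inf_BM(|h|^{p/2})$ on $\hat B$. By the same argument, the integral is at most
$$
N\int\big(M(|h|^{p/2})\big)^{2-4/p}M(|F|^2)\,dx .
$$
H\"older's inequality and the maximal theorem in $L_2$ and $L_{p/2}$ give the claim.
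\end{proof}

From now on $b$, without indices, stands for any of the functions $a^{ij}$, $\sigma^{i\cdot}$. They are bounded by $2/\delta$. Assumption \ref{a2} is used only through the estimate
\begin{equation}\label{osc}
\int_I\av{|b_t-b_{t(B)}|^2}_B\,dt\le N\beta^2|I|,\qquad I\times B\in\bQ .
\end{equation}
To check it, note that two adjacent cubes $B',B''$ of side $\rho$ lie in a ball of radius $2\sqrt d\,\rho\le\varepsilon$. Therefore
$$
\int_I\int_{B'\cup B''}|b_t-b_{t(B')}|^2\,dxdt\le N\beta^2|I|\,|B| .
$$
Along a chain of adjacent cubes this gives
$$
\int_I\int_{B'}|b_t-b_{t(B)}|^2\,dxdt\le N(1+|x_B-x_{B'}|/\rho)^2\beta^2|I|\,|B|
$$
for every dyadic cube $B'$ of side $\rho$. Summing against $\zeta_B$ yields \eqref{osc}.

\section{Consequences of It\^o's formula}\label{secito}

In Sections \ref{secito}--\ref{secmixed} we assume that $\tau=\infty$, $\lambda>0$, and $a^i=b^i=c=\nu^k=0$. The triple $(p,q,r)$ is admissible, and $u\in\cW^1_{p,q,r}$ is a solution of \eqref{eq} with $u_0=0$ and $F\in\bL_{p,q,r}$. Thus
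\begin{equation}\label{hat}
du=(D_j\hat f^j-\lambda u+f^0)\,dt+\hat g^kdw^k,
\end{equation}
where $\hat f^j=a^{ij}D_iu+f^j$ and $\hat g^k=\sigma^{ik}D_iu+g^k$. Put $\hat F=(\hat f^1,\dots,\hat f^d,\lambda^{-1/2}f^0,\hat g)$.

For $s>0$, $T_su_t$ and its derivatives are It\^o processes in $L_p$. The function $\|\cdot\|_p^q$ is twice continuously Fr\'echet differentiable on $L_p$ for admissible exponents. So It\^o's formula for $C^2$ functions on UMD spaces \cite[Theorem 2.4]{BNVW} applies to it.

We use the following standard fact. Let $X\geq0$ be continuous and adapted, let $G,J\geq0$, and let $m$ be a continuous local martingale with $m_0=0$. Suppose that
\begin{equation}\label{bdg0}
X_t+\int_0^tG\,dt'\le\int_0^tJ\,dt'+m_t,\qquad d\langle m\rangle_t\le X_tJ_t\,dt .
\end{equation}
Then for any $\gamma>0$
\begin{equation}\label{bdg}
E\Big(\sup_tX_t+\int_0^\infty G\,dt\Big)^\gamma\le N(\gamma)E\Big(\int_0^\infty J\,dt\Big)^\gamma .
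\end{equation}
Indeed, by the Burkholder--Davis--Gundy inequality, $E\sup|m|^\gamma\le NE(\sup X\int J\,dt)^{\gamma/2}$. After localization, Young's inequality absorbs $\sup X$.

\begin{lemma}\label{zero}
With $N=N(d,\delta,p,q,r)$,
\begin{equation}\label{z1}
\lambda^{1/2}\|u\|+\lambda^{1/2-1/q}\big(E\sup_t\|u_t\|_p^r\big)^{1/r}\le N(\|Du\|+\|F\|).
\end{equation}
If $p=q=r$, then
\begin{equation}\label{z2}
\lambda^{1/2}\|u\|\le N(d,\delta)\,p^{1/2}\|F\| .
\end{equation}
If $p=q=r=2$, then also $\|Du\|\le N(d,\delta)\|F\|$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $X_t=\|T_su_t\|_p^q$, and integrate the term with $D_j\hat f^j$ by parts. H\"older's and Young's inequalities give \eqref{bdg0} with
$$
G=\lambda X,\qquad J=N\|u_t\|_p^{q-2}(\|Du_t\|_p+\|F_t\|_p)^2 .
$$
Use \eqref{bdg} with $\gamma=r/q$ and let $s\downarrow0$. We find
$$
\big(E\sup_t\|u_t\|_p^r\big)^{1/r}+\lambda^{1/q}\|u\|\le N\|u\|^{1-2/q}(\|Du\|+\|F\|)^{2/q},
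$$
which implies \eqref{z1}.

For $p=q=r$ we use It\^o's formula for $\|u_t\|_p^p$ in the form of \cite[Corollary 3.2]{Kr08}. The integrand of its drift is
$$
p(p-1)|u|^{p-2}\big(\tfrac12|\hat g|^2-\hat f^jD_ju\big)-p\lambda|u|^p+p|u|^{p-2}uf^0 .
$$
By \eqref{par} this is at most
$$
-\tfrac\delta2p(p-1)|u|^{p-2}|Du|^2-\tfrac12p\lambda|u|^p+N(d,\delta)p^2|u|^{p-2}|F|^2 .
$$
Its integral has nonnegative expectation, and H\"older's inequality gives the remaining assertions.
\end{proof}

Now set
$$
V=V_{t,s}=DT_su_t,\qquad\Phi=\Phi_{t,s}=\|V_{t,s}\|_p^p,\qquad\phi(y)=|y|^p .
$$
For a finite or countable array $H=(H^l)$ of vectors put $[H]^2=\sum_l\phi''(V)(H^l,H^l)$. In particular, $[DV]^2=\sum_j[D_jV]^2$. The formula
$$
\phi''(y)(h,h)=p|y|^{p-2}|h|^2+p(p-2)|y|^{p-4}(y\cdot h)^2
$$
shows that
\begin{equation}\label{phi}
[H]^2\le p^2|V|^{p-2}|H|^2,\qquad\sum_l|\phi'(V)H^l|^2\le2|V|^p[H]^2 .
\end{equation}
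Since $\partial_sV=\Delta V$, we also have
\begin{equation}\label{ds}
\partial_s\Phi=-\int[DV]^2dx .
\end{equation}

Let $\Theta$ be the array of all $\Theta_s(b_t,D_iu_t)$. Let $\Gamma u$ be the array consisting of $\Theta$ and of all products $V\otimes DT_sb_t$. It depends linearly on $u$. We define $\|\Gamma u\|$ as in Section 2, using the norm $\|\cdot\|_p$ of functions of $(s,x)$. By Lemma \ref{slice}(i),
\begin{equation}\label{gamma}
\|\Gamma u\|\le N(d,\delta,p)\|Du\| .
\end{equation}

\begin{lemma}\label{drift}
For each $s>0$ we have $d\Phi=A\,dt+m^kdw^k$, where
\begin{equation}\label{A}
A\le\int\Big(-\frac\delta2[DV]^2-\frac{p\lambda}2|V|^p+N[\Theta]^2+N[DT_sF]^2\Big)dx
\end{equation}
with $N=N(d,\delta)$, and
\begin{equation}\label{m}
|m|^2_{\ell_2}\le N(d,p)\,\Phi\int|V|^{p-2}\big(|\Gamma u|^2+|DT_sF|^2\big)dx .
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, $m^k=\int\phi'(V)DT_s\hat g^k\,dx$ and
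$$
A=\int\Big(-\phi''(V)(D_jV,DT_s\hat f^j)+\frac12[DT_s\hat g]^2-p\lambda|V|^p+\phi'(V)DT_sf^0\Big)dx .
$$
With $\bar a=T_sa$ and $\bar\sigma=T_s\sigma$ we have
\begin{equation}\label{split}
\begin{split}
DT_s\hat f^j&=\bar a^{ij}D_iV+\Theta_s(a^{ij},D_iu)+DT_sf^j,\\
DT_s\hat g^k&=\bar\sigma^{ik}D_iV+\Theta_s(\sigma^{ik},D_iu)+DT_sg^k .
\end{split}
\end{equation}
By Jensen's inequality, $(\bar a,\bar\sigma)$ satisfies \eqref{par}. Diagonalizing the nonnegative form $\phi''(V)$, we conclude that
$$
\bar a^{ij}\phi''(V)(D_jV,D_iV)-\tfrac12[\bar\sigma^{i\cdot}D_iV]^2\geq\delta[DV]^2 .
$$
The cross terms are estimated by Young's inequality for the same form. Also, by \eqref{phi}, $\phi'(V)DT_sf^0\le\lambda|V|^p+[DT_sF]^2$. This proves \eqref{A}.

Next,
$$
\int\phi'(V)\bar\sigma^{ik}D_iV\,dx=-\int|V|^pD_i\bar\sigma^{ik}\,dx .
$$
So \eqref{m} follows from \eqref{split} and the Cauchy--Schwarz inequality.
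\end{proof}

The coefficients oscillate little only on average in $t$. To exploit this, we need to know that local averages of $|V|^p$ vary slowly in $t$. The constant in the next lemma must not depend on $p$. Below, $\iiint$ denotes the integral over $(t,s,x)\in(0,\infty)\times(0,S)\times\bR^d$.

\begin{lemma}\label{time}
Let $p=q=r$, and define
$$
e=[DV]^2+p\lambda|V|^p+[DT_s\hat F]^2,\qquad\cE=E\iiint e,
$$
$$
Y_B(t)=\frac1{3\rho^2}\int_{\rho^2}^{4\rho^2}\av{|V_{t,s}|^p}_B\,ds .
$$
There are random variables $R_Q\geq0$, $Q=I\times B\in\bQ$, such that
\begin{equation}\label{R}
\sup_IY_B\le2\inf_IY_B+R_Q,\qquad E\sum_Q|Q|R_Q\le N(d)\cE .
\end{equation}
The function $\cN(t,x)=\sup_{Q\ni(t,x)}\sup_IY_B$ satisfies
\begin{equation}\label{NT}
E\int_0^\infty\!\!\int\cN\,dxdt\le N(d)\big(\|Du\|^p+\cE\big).
\end{equation}
For $p=2$, assertion \eqref{R} also holds if $DT_s$ is replaced with $s^{1/2}D^2T_s$ in the definitions of $V$ and $e$. For $p=2$, with either choice,
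\begin{equation}\label{E2}
\cE\le N(d)\big(\lambda\|u\|^2+\|Du\|^2+\|\hat F\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $Q$ with $I=[t_0,t_1)$ and write $Y=Y_B$. Let $e_B(t)$ be the same average of $e$ as $Y$ is of $|V|^p$. We apply It\^o's formula to $Y$ and integrate by parts as in Lemma \ref{drift}. There is one new term, which contains $D_j\zeta_B\,\phi'(V)DT_s\hat f^j$. By \eqref{zeta} and \eqref{phi}, $dY=A'dt+dm'$, where
$$
|A'|\le N\big(e_B+\rho^{-1}(Ye_B)^{1/2}\big),\qquad d\langle m'\rangle\le2Ye_B\,dt .
$$
Take $\eta>0$ and put
$$
H_t=\int_{t_0}^te_B\,dt',\qquad Z=(Y+H+\eta)^{1/2}.
$$
The drift of $Z$ is bounded in absolute value by
$$
Ne_B(H+\eta)^{-1/2}+N\rho^{-1}e_B^{1/2}.
$$
Since $|I|=\rho^2$, the integral of this expression over $I$ is at most $NH_{t_1}^{1/2}$. The quadratic variation of $Z$ over $I$ is at most $H_{t_1}$. Moreover, $0\le Z-Y^{1/2}\le(H+\eta)^{1/2}$. By Doob's inequality, and letting $\eta\downarrow0$, we see that
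$$
R_Q:=2\big(\sup_IY^{1/2}-\inf_IY^{1/2}\big)^2
$$
satisfies $ER_Q\le NEH_{t_1}$. Multiplying by $|Q|=\rho^2|B|$ and summing with the help of \eqref{zeta}, we get \eqref{R}. The argument for $s^{1/2}D^2T_s$ is identical.

Next, $|V|^p\le(T_s|Du_t|^{p/2})^2$. Hence, by \eqref{max} and \eqref{R},
$$
\cN(t,x)\le N\big(M(|Du_t|^{p/2})(x)\big)^2+\sum_{Q\ni(t,x)}R_Q .
$$
The maximal theorem in $L_2$ gives \eqref{NT}. Finally, \eqref{E2} follows from Plancherel's theorem.
\end{proof}

\section{A priori estimate in $\bL_p$}\label{secp}

\begin{lemma}\label{sharp}
There are $\beta_1\in(0,1]$ and $N$, depending only on $d$ and $\delta$, such that if $p=q=r\geq8$, $\beta=\beta_1/p$, and $\lambda\geq\varepsilon^{-2}$, then
$$
\lambda^{1/2}\|u\|+\|Du\|\le Np\|F\| .
$$
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$ and $\delta$. Put
$$
X^p=\|Du\|^p+\cE,\qquad\cR=E\iiint[\Theta]^2,\qquad\cG=E\iiint[DT_sF]^2 .
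$$
By \eqref{phi} and Lemma \ref{slice}(ii),
\begin{equation}\label{G}
\cG\le Np^2X^{p-2}\|F\|^2 .
\end{equation}
The same lemma, applied to $Du$ and $\hat F$ in place of $F$, shows that $X<\infty$.

For fixed $s$, the process $A$ is integrable over $\Omega\times(0,\infty)$. Since $\Phi\geq0$ and $\Phi_{0,s}=0$, localization gives $E\int_0^\infty A\,dt\geq0$. We integrate \eqref{A} in $s$, and use \eqref{split} to bound $[DT_s\hat F]^2$. The result is $\cE\le N(\cR+\cG)$. By \eqref{ds}, $\|Du\|^p\le\|DT_Su\|^p+\cE$. Therefore
\begin{equation}\label{X}
X^p\le N(\cR+\cG)+\|DT_Su\|^p .
\end{equation}

To estimate $\cR$, define
$$
\mu_Q=|B|\rho^2\int_I\sup_{\hat B}|\Theta|^2\,dt .
$$
By H\"older's inequality, $\int_{\hat B}|V|^{p-2}dxds\le N|B|\rho^2Y_B^{1-2/p}$. So \eqref{phi} and Lemma \ref{carleson} give
$$
\cR\le Np^2E\sum_Q\mu_Q\sup_IY_B^{1-2/p}\le Np^2E\int_0^\infty\!\!\int\cN^{1-2/p}\mu^\#\,dxdt .
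$$
Integrate \eqref{comm} over $I$ and use H\"older's inequality in $t$. Since $b$ is bounded and $2\le n\le4$, we have $|b-b_{(B)}|^n\le N|b-b_{(B)}|^2$. Hence, by \eqref{osc},
$$
\frac1{|Q|}\sum_{Q'\subset Q}\mu_{Q'}\le N\beta^{2-8/p}\Big(\frac1{|I|}\int_I\av{|Du_t|^{p/2}}_B\,dt\Big)^{4/p}.
$$
It follows that
$$
\mu^\#\le N\beta^{2-8/p}\big(M'M(|Du|^{p/2})\big)^{4/p},
$$
where $M'$ is the maximal operator in $t$. H\"older's inequality, \eqref{NT}, and the maximal theorem in $L_2$ now yield
$$
\cR\le Np^2\beta^{2-8/p}X^{p-2}\|Du\|^2\le N\beta_1X^p .
$$
In the last step we used that $p^2\beta^{2-8/p}=p^{8/p}\beta_1^{2-8/p}\le8\beta_1$ for $p\geq8$.

For small $\beta_1$ this term is absorbed in \eqref{X}. Using \eqref{G} and the inequality $\|DT_Su\|\le X$, we obtain
$$
X^2\le Np^2\|F\|^2+2\|DT_Su\|^2 .
$$
Finally, $\|DT_Su\|\le N\varepsilon^{-1}\|u\|\le N\lambda^{1/2}\|u\|$, and \eqref{z2} finishes the proof.
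\end{proof}

\section{A priori estimates in mixed norms}\label{secmixed}

In this section constants may depend on $d,\delta,p,q,r$.

\begin{lemma}\label{reduce}
We have $\|Du\|\le N\big(\|F\|+\|\Gamma u\|+S^{-1/2}\|u\|\big)$.
\end{lemma}

\begin{proof}
Put
$$
H^2=|\Gamma u|^2+|DT_sF|^2,\qquad h=\Phi^{q/p-1}\int|V|^{p-2}H^2dx ,
$$
with $h=0$ if $q>2$ and $V_{t,s}=0$. By Lemma \ref{drift} and \eqref{ds}, the drift of $\Phi^{q/p}$ is at most $(\delta/2)\partial_s\Phi^{q/p}+Nh$. The square of the $\ell_2$-norm of its diffusion coefficient is at most $N\Phi^{q/p}h$.

Integrate over $s\in(s',S)$, where $s'>0$. By the Cauchy--Schwarz inequality we obtain \eqref{bdg0} with
$$
X_t=\int_{s'}^S\|V_{t,s}\|_p^q\,ds,\quad G_t=\frac\delta2\|V_{t,s'}\|^q_p,\quad
J_t=N\int_0^Sh\,ds+\|V_{t,S}\|_p^q .
$$

We claim that
\begin{equation}\label{J}
\int_0^Sh\,ds\le N\|Du_t\|_p^{q-2}\|H_t\|_p^2 .
\end{equation}
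For $p=q=2$ this is trivial. Let $q>2$ and $Du_t\ne0$. The norm $\|V_{t,s}\|_p$ is continuous, positive, and decreases to zero as $s\to\infty$. Choose $0=s_0<s_1<\dots$ so that $\|V_{t,s_k}\|_p=2^{-k}\|Du_t\|_p$. For $s\in(s_k,s_{k+1})$ we have $|V_{t,s}|\le NMV_{t,s_k}$, and $\|V_{t,s}\|_p$ is within a factor $2$ of $\|V_{t,s_k}\|_p$. By H\"older's inequality, this interval contributes at most
$$
N(2^{-k}\|Du_t\|_p)^{q-2}\|H_t\|_p^2
$$
to the integral in \eqref{J}. Since $q>2$, these bounds are summable, and the claim follows.

Now use \eqref{bdg} with $\gamma=r/q$, let $s'\downarrow0$, and apply H\"older's inequality:
$$
\|Du\|\le N\|Du\|^{1-2/q}\|H\|^{2/q}+N\|DT_Su\| .
$$
Here $\|H\|\le\|\Gamma u\|+N\|F\|$ by Lemma \ref{slice}(i), and $\|DT_Su\|\le NS^{-1/2}\|u\|$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{heat}
For every $F\in\bL_{p,q,r}$ the equation
$$
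du=(\Delta u-\lambda u+D_if^i+f^0)\,dt+g^kdw^k,\qquad u_0=0,
$$
has a unique solution $u=\cH F\in\cW^1_{p,q,r}$, and $\lambda^{1/2}\|u\|+\|Du\|\le N\|F\|$. The operators $\cH$ corresponding to different triples agree on the intersection of their domains.
\end{lemma}

\begin{proof}
For this equation $\Gamma u=0$, and $S$ can be taken arbitrarily large. So the estimate and the uniqueness follow from Lemmas \ref{reduce} and \ref{zero}.

Call $F$ \emph{elementary} if it has finitely many nonzero components, each a finite sum of terms $\xi1_{(t_1,t_2]}(t)\psi(x)$. Here $t_1,t_2$ are dyadic rationals, $\xi$ is bounded and $\cF_{t_1}$-measurable, and $\psi\in C_0^\infty$. Such $F$ are dense in $\bL_{p,q,r}$ and in the intersection of any two of these spaces. For elementary $F$, put $z_t=\int_0^tg^kdw^k$ and
$$
u_t=z_t+\int_0^te^{-\lambda(t-t')}T_{t-t'}\big((\Delta-\lambda)z_{t'}+D_if^i_{t'}+f^0_{t'}\big)\,dt' .
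$$
This is a solution. Its $W^1_p$-norm is bounded by $e^{-\lambda t}$ times a random variable having all moments, so it belongs to all our spaces. For general $F$ we pass to the limit, using the estimate just proved and the bound on $\sup_t\|u_t\|_p$ in \eqref{z1}.
\end{proof}

In the next lemma $\Gamma$ is built from the original coefficients $a$ and $\sigma$.

\begin{lemma}\label{small}
There is a $\theta=\theta(p,q,r)>0$ such that
$$
\|\Gamma\cH F\|\le N\beta^{\theta/6}\|F\|,\qquad F\in\bL_{p,q,r}.
$$
\end{lemma}

\begin{proof}
\emph{Case $p=q=r=2$.} We show that one can take $\theta=1$. Let $u=\cH F$. Lemma \ref{time} applies to $u$, and $\cE\le N\|F\|^2$ by \eqref{E2} and Lemma \ref{heat}.

Fix $b$ and write $\bar b=T_sb_t$, $\kappa_B=\kappa_B(b_t)$. By \eqref{sq}, the boundedness of $b$, and \eqref{osc},
\begin{equation}\label{two}
\sum_{B'\subset B}|B'|\kappa^2_{B'}\le N|B|,\qquad
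\sum_{Q'\subset Q}|B'|\int_{I'}\kappa_{B'}^2\,dt\le N\beta^2|Q| ,
\end{equation}
the first estimate holding for every $t$. Lemma \ref{carleson} and \eqref{NT} give
\begin{equation}\label{para}
E\iiint|V|^2|D\bar b|^2\le NE\sum_Q\big(\sup_IY_B\big)|B|\int_I\kappa_B^2\,dt\le N\beta^2\|F\|^2 .
\end{equation}

To estimate $\Theta$, let $h=D_iu_t$ and $C=T_s(b_th)-\bar b\,T_sh$. Then
$$
\Theta_s(b_t,h)=DC+(T_sh)D\bar b ,
$$
and the last term is covered by \eqref{para}. We have
$$
(\partial_s-\Delta)C=2D_j\bar b\,D_jT_sh,\qquad|C|\le NT_s|h|,
$$
and $C\to0$ in $L_2$ as $s\downarrow0$. The energy identity in the variable $s$ therefore gives
\begin{equation}\label{tri}
\iiint|DC|^2\le N\iiint(T_s|Du|)\,|D\bar b|\,|DV|
\le N\sum_Q|B|\int_Il_B\kappa_B\tilde Y_B^{1/2}\,dt .
\end{equation}
Here $l_B(t)=\av{|Du_t|}_B$, and $\tilde Y_B$ is the function from Lemma \ref{time} corresponding to $s^{1/2}D^2T_s$. Put
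$$
U^2=\int_0^\infty\|Du_t\|_2^2\,dt,\qquad\Sigma=\sum_Q|Q|\sup_I\tilde Y_B .
$$
By \eqref{zeta} and Plancherel's theorem, $\sum_B|B|\tilde Y_B(t)\le N\|Du_t\|_2^2$. Together with \eqref{R} this shows that $E\Sigma\le N\|F\|^2$.

Let $l_Q$ be the average of $l_B$ over $I$, and take $L\geq1$. We split each $I$ into two parts.

By the Cauchy--Schwarz inequality, the times at which $l_B\le Ll_Q$ contribute to the last sum in \eqref{tri} at most
$$
L\Big(\sum_Ql_Q^2|B|\int_I\kappa_B^2\,dt\Big)^{1/2}\Sigma^{1/2}\le NL\beta U\Sigma^{1/2}.
$$
Here we used Lemma \ref{carleson}, the second estimate in \eqref{two}, and the bound $l_Q\le N\inf_QM'M(Du)$.

The remaining times have measure at most $|I|/L$. They contribute at most
$$
\Big(\int_0^\infty\sum_Bl_B^2|B|\kappa_B^2\,dt\Big)^{1/2}(\Sigma/L)^{1/2}\le NL^{-1/2}U\Sigma^{1/2},
$$
by Lemma \ref{carleson} for fixed $t$ and the first estimate in \eqref{two}.

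The choice $L=\beta^{-2/3}$ gives $E\iiint|DC|^2\le N\beta^{1/3}\|F\|^2$. With \eqref{para}, this settles the first case.

\emph{General case.} Take $\theta>0$ with $\theta/2<\min(1/p,1/q,1/r)$. Define $p_1$ by $1/p=\theta/2+(1-\theta)/p_1$, and define $q_1,r_1$ in the same way. The triple $(p_1,q_1,r_1)$ is admissible. For it, $\Gamma\cH$ has norm at most $N$, by \eqref{gamma} and Lemma \ref{heat}.

For a not necessarily adapted $F$ and $t\in(k2^{-n},(k+1)2^{-n}]$, let $P_nF_t$ be the conditional expectation, given $\cF_{k2^{-n}}$, of the average of $F$ over this interval. We use Stein's inequality (see \cite{St} and \cite[Section 3.2]{HNVW}): for $1<q,r<\infty$ and increasing $\sigma$-fields $\cG_k$,
$$
E\Big(\sum_k|E(\xi_k|\cG_k)|^q\Big)^{r/q}\le N(q,r)E\Big(\sum_k|\xi_k|^q\Big)^{r/q}.
$$
It shows that the $P_n$ map $L_r(\Omega,L_q((0,\infty),L_p))$ to $\bL_{p,q,r}$ with uniformly bounded norms, for every admissible triple. By the Riesz--Thorin theorem for mixed norms \cite{BP},
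$$
\|\Gamma\cH P_nF\|\le N\beta^{\theta/6}\|F\| .
$$
If $F$ is elementary, then $P_nF=F$ for large $n$. The lemma follows by density.
\end{proof}

\begin{lemma}\label{mixed}
There are $\beta>0$ and $N$ such that, if Assumption \ref{a2} holds with this $\beta$ and $\lambda\geq N\varepsilon^{-2}$, then any $u$ as in Section \ref{secito} satisfies
$$
\lambda^{1/2}\|u\|+\|Du\|\le N\|F\| .
$$
\end{lemma}

\begin{proof}
By \eqref{hat} and the uniqueness in Lemma \ref{heat}, $u=\cH\tilde F$, where
\begin{equation}\label{tilde}
\tilde F=(\hat f^1-D_1u,\dots,\hat f^d-D_du,\lambda^{-1/2}f^0,\hat g).
\end{equation}
We have $\|\tilde F\|\le N(\|Du\|+\|F\|)$. Hence Lemmas \ref{reduce}, \ref{small}, and \ref{zero} give
$$
\|Du\|\le N\|F\|+N\big(\beta^{\theta/6}+\varepsilon^{-1}\lambda^{-1/2}\big)(\|Du\|+\|F\|).
$$
Take $\beta$ small and $\lambda\varepsilon^2$ large, and use \eqref{z1} once more.
\end{proof}

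\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{secproof}

\emph{Step 1.} Let $\tau=\infty$ and $u_0=0$, and suppose that there are no lower order terms. For $\vartheta\in[0,1]$, the coefficients
$$
\vartheta a^{ij}+(1-\vartheta)\delta^{ij},\qquad\vartheta\sigma^{ik}
$$
satisfy Assumptions \ref{a1} and \ref{a2} with the same constants. For $\vartheta=0$ the equation is solvable by Lemma \ref{heat}. Lemmas \ref{mixed} and \ref{sharp} give estimates that are uniform in $\vartheta$. So we can apply the method of continuity in the Banach space $\{u:u,Du\in\bL_{p,q,r}\}$, as in \cite[Section 6]{Kr08}. It gives assertion (ii) of Theorem \ref{t2}, and of Theorem \ref{t1} for $p\geq8$.

Put $\beta_0=\beta_1/4$, and let $2\le p\le8$. Then $\beta_0/p\le\beta_1/8$, so Lemma \ref{sharp} is available for the exponent $8$. The estimate for the exponent $2$ is contained in Lemma \ref{zero}. The method of continuity in the intersection of the two spaces gives a solution in $\cW^1_2\cap\cW^1_8$ for $F\in\bL_2\cap\bL_8$. By the Riesz--Thorin theorem, the map $F\mapsto(\lambda^{1/2}u,Du)$ is bounded in $\bL_p$ by a constant $N(d,\delta)$. Existence for all $F\in\bL_p$ follows by density and \eqref{z1}. Uniqueness follows from \eqref{z2}.

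\emph{Step 2.} We include the lower order terms in the free terms. For $\lambda\geq1$ this changes $F$ by at most
$$
N(d)K\lambda^{-1/2}\big(\lambda^{1/2}|u|+|Du|\big).
$$
If $\lambda^{1/2}\geq2N(d)KN_0$, the contraction principle gives existence, uniqueness, and the estimate with $2N_0$ in place of $N_0$.

\emph{Step 3.} For general $\tau$, extend $f^j$ and $g$ by zero after $\tau$. This gives existence and the estimate.

To prove uniqueness, let $u$ solve the homogeneous equation up to $\tau$, with $u_0=0$. Define $\tilde F$ as in \eqref{tilde}, now including the lower order terms, and put $\tilde u=\cH(\tilde F1_{t\le\tau})$. Up to $\tau$, the difference $\tilde u-u$ is a continuous $L_p$-valued solution of $\partial_ty=\Delta y-\lambda y$ with $y_0=0$. Hence it vanishes. Consequently, $\tilde u$ solves on $[0,\infty)$ the homogeneous equation whose coefficients are replaced after $\tau$ with those of the heat equation. These coefficients satisfy our assumptions, so $\tilde u=0$ by Step 2.

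\emph{Step 4.} For general $u_0$ we consider $u-v$. It has zero initial value and solves \eqref{eq} with free terms $\bar F$ such that
$$
|\bar F|\le|F|+N(d,\delta)\big(\lambda^{1/2}|v|+|Dv|\big),
$$
provided that $\lambda\geq1+K^2$. This proves assertion (ii) of both theorems. Assertion (i) follows from (ii), applied to $\tau\wedge T$, after multiplying $u_t$ by $e^{-\lambda_0t}$. \qed

\section{Proof of Theorem \ref{t3}}\label{secex}

For odd solutions, \eqref{ex} is a Dirichlet problem in a half space. Loss of regularity at the boundary in such problems is a known phenomenon; see \cite{Kr03}. We measure it through products of values of the solution, a device used for a different purpose in \cite{Kr00}.

\emph{Reduction to $d=1$.} Fix an odd $\varphi\in C_0^\infty(\bR)$ such that $\varphi\geq0$ on $(0,\infty)$ and $\varphi(x)=x$ on $[0,1]$. For $d=1$ take $u_0=\varphi$.

For $d>1$ write $x=(x^1,x')$. Choose a real Schwartz function $\psi(x')$ with Fourier transform supported in $\{|\xi|\le1/2\}$, and an $\eta\in C_0^\infty(\bR^{d-1})$ with $\int\eta\psi\,dx'=1$. Take $u_0=\varphi(x^1)\eta(x')$. The functions $\psi_t=e^{-t(1+\Delta_{x'})}\psi$, $t\geq0$, are bounded in the Schwartz space. If $u\in\cW^1_p$ solves \eqref{ex}, then $\int u_t\psi_t\,dx'$ is a $\cW^1_p$-solution of the one-dimensional problem with $\lambda+1$ in place of $\lambda$.

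So let $d=1$, and suppose that a solution $u\in\cW^1_p$ exists.

\emph{The correlation function.} The function $-u_t(-x)$ solves the same problem, so $u$ is odd by \eqref{z2}. By Hardy's inequality,
\begin{equation}\label{hardy}
\int_0^1x^{-p}\,E\int_0^\infty|u_t(x)|^p\,dt\,dx<\infty .
\end{equation}
On the half line, $e^{-x}u_t(x)$ is a $W^1_2$-solution of a homogeneous superparabolic equation with constant coefficients. Its boundary value is zero and its initial value is nonnegative. By the maximum principle for such equations \cite{Kr07m}, $u_t(x)\geq0$ for $x>0$.

Take an integer $n\in[2,p]$. On the orthant $O=(0,\infty)^n$ define
$$
C(x)=E\int_0^\infty e^{-t}u_t(x^1)\cdots u_t(x^n)\,dt .
$$
Since $W^1_p(\bR)$ embeds in a H\"older space, $C$ is bounded and continuous. It is also nonnegative. Apply It\^o's formula to $e^{-t}\prod_i(u_t,\chi_i)$, where $\chi_i\in C_0^\infty(0,\infty)$, and take expectations. We find that
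$$
(\mu-\cL)C=\varphi(x^1)\cdots\varphi(x^n)\quad\text{in }O ,
$$
where
$$
\mu=1+n\lambda,\qquad\cL=\Delta+\varrho\sum_{i\ne j}D_iD_j,\qquad\varrho=\sigma^2/2<1 .
$$
The operator $\cL$ is elliptic, so $C$ is smooth in $O$.

Let $\mathsf A$ be the matrix of $\cL$, and put $R=|\mathsf A^{-1/2}x|$ and $\Pi=x^1\cdots x^n$. In the coordinates $\mathsf A^{-1/2}x$, the operator $\cL$ is the Laplacian.

Suppose that $\Psi$ is smooth and positive in $O$, homogeneous of degree $\gamma>0$, and
\begin{equation}\label{Psi}
\cL\Psi\geq0,\qquad\Psi\le N\Pi R^{\gamma-n}.
\end{equation}
Take a smooth $\chi=\chi(R)\geq0$ that equals $1+\mu R^2$ near $R=0$ and vanishes for $|x|\geq1$. Then
$$
\cL(\chi\Psi)\geq\big(\chi''+(n-1+2\gamma)\chi'/R\big)\Psi .
$$
Hence $(\mu-\cL)(\chi\Psi)$ is nonpositive near the origin, and is at most $N\Pi$ in all of $O\cap\{|x|<1\}$. Also, $\chi\Psi$ vanishes on the boundary of this set. The classical maximum principle gives $C\geq N^{-1}\chi\Psi$ there. Restricting to the diagonal and using H\"older's inequality, we get
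$$
E\int_0^\infty|u_t(x)|^p\,dt\geq C(x,\dots,x)^{p/n}\geq N^{-1}x^{\gamma p/n}
$$
for small $x>0$. This contradicts \eqref{hardy} if
\begin{equation}\label{crit}
p(1-\gamma/n)\geq1 .
\end{equation}
It remains to find $n$ and $\Psi$ satisfying \eqref{Psi} and \eqref{crit}.

\emph{Case (i).} Take $n=\lfloor p\rfloor$ and $\Psi=\Pi/R$. Then $\gamma=n-1$, and \eqref{crit} holds. We compute
$$
\cL\Psi=\frac{\Pi}{R^3}\Big(\varrho R^2\sum_{i\ne j}\frac1{x^ix^j}-3(n-1)\Big).
$$
The largest eigenvalue of $\mathsf A$ is $1+(n-1)\varrho$. By the inequality between the arithmetic and geometric means,
$$
R^2\sum_{i\ne j}\frac1{x^ix^j}\geq\frac{n^2(n-1)}{1+(n-1)\varrho}.
$$
Thus $\cL\Psi\geq0$ if $\varrho(n^2-3n+3)\geq3$. This condition holds, because $\varrho\geq25/(2p^2)$ and
$$
n^2-3n+3\geq(n-3/2)^2\geq p^2/4 .
$$

\emph{Case (ii).} Take $n=2$. The map $\mathsf A^{-1/2}$ sends $O$ to a sector of opening $\alpha=\arccos(-\varrho)$. In polar coordinates $(R,\vartheta)$ on this sector let
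$$
\Psi=R^\gamma\sin(\gamma\vartheta),\qquad\gamma=\pi/\alpha .
$$
This function is harmonic and satisfies \eqref{Psi}. As $\sigma\uparrow\sqrt2$, we have $\gamma\downarrow1$. Since $p>2$, condition \eqref{crit} holds for $\sigma$ close to $\sqrt2$. \qed

\end{document}
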